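\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\G}{\mathsf{G}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bGa}{\mathbf{\Gamma}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\SSp}{\mathrm{SSp}}
\newcommand{\alt}{\mathrm{alt}}

\begin{document}

\title{Group superschemes without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Masuoka--Zubkov equivalence between locally algebraic group
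superschemes and Harish-Chandra pairs to group superschemes over a base, with
no flatness assumption. The equivalence holds over every $\mathbb{Q}$-scheme
and every Dedekind scheme, residue characteristic $2$ included. Over a normal
domain it holds if and only if all local rings of positive residue
characteristic are valuation rings. Over an arbitrary base it holds under a
condition on the odd cotangent module alone.
\end{abstract}
\maketitle

\section*{Introduction}

The aim of this paper is to find the base schemes over which all locally
algebraic group superschemes are described by Harish-Chandra pairs. Over a field
of characteristic different from $2$, such a description is due to Masuoka
\cite{mas} in the affine case and to Masuoka and Zubkov
\cite[Theorem 12.10]{maszub} in general. Over commutative rings, Gavarini
\cite{gav} and Masuoka and Shibata \cite{masshib, masshib2} treated affine
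supergroups whose cotangent supermodule is finitely generated and projective.
They also need a splitting condition, which holds when the even part is flat.

Kernels, centralizers and stabilizers need not be flat or have projective
cotangent modules. For instance, consider the supergroup over $\mathbb{Z}$ with
the law $(t,\theta)(t',\theta')=(t+t'+\theta\theta',\theta+\theta')$. For
$\ell\geq2$, the kernel of its endomorphism $(t,\theta)\mapsto(\ell^2t,\ell\theta)$
is non-trivial, but its Lie superalgebra is zero. We therefore work with
cotangent modules. A Harish-Chandra pair will consist of a group scheme $\G$ and
a finitely generated $\G$-module $\W$, together with an equivariant map
$q:\omega_{\G}\to\Sym^2\W$ satisfying one cubic identity. In the setting of
\cite{maszub} this is the usual notion, dualized.

Let $\Phi$ denote the functor that takes a group superscheme to its pair. Our
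main result (Theorem \ref{main}) is that \emph{$\Phi$ is an equivalence over
every scheme whose local rings of positive residue characteristic have totally
ordered ideals}. This covers all fields, all Dedekind and Pr\"ufer domains, the
rings $\mathbb{Z}/n$, and all $\mathbb{Q}$-schemes. The group superschemes need
not be flat, affine or separated, and finiteness is required only in the odd
directions.

One would like to drop the hypothesis on the base, but this is impossible.
\emph{For a normal domain the hypothesis is also necessary}, and the same is
true for a reduced Noetherian ring without nodes (Theorem \ref{classification}).
Thus $\Phi$ is an equivalence over $\mathbb{Z}$, $\mathbb{F}_p[t]$ and
$\mathbb{Q}[s,t]$, while it is not even faithful over $\mathbb{Z}[t]$,
$\mathbb{F}_p[s,t]$ and $\mathbb{F}_p[t^2,t^3]$.

Over an arbitrary base we prove the equivalence for all objects whose module
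$\W$ is \emph{admissible}, with no condition on $\G$ (Theorem \ref{general}).
At a point of residue characteristic $p>0$, it suffices that $\W$ be the sum of
a free module and a module with at most $\max(2,p-2)$ generators. For full
faithfulness we obtain a necessary and sufficient condition on $\W$
(Proposition \ref{converse}), and the optimal bound on the number of generators
is $\max(2,p-1)$. We leave two cases open: nodal bases, and essential
surjectivity for exactly $p-1$ generators when $p\geq5$.

Following Gavarini \cite{gav}, as is done in \cite{masshib2, maszub}, we attach
to a pair a group functor $\bGa$ given by generators and relations. In those
papers a basis of the odd tangent module gives a normal form, which shows that
$\bGa$ is representable. We have no basis, and we prove instead that $\bGa$ has
a universal morphism to a superscheme, compatible with products. The functions on
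$\bGa$ lie in a shuffle algebra, as in \cite{mas, masshib}. They are
controlled by the bar complex of the symmetric algebra of $\W$.

The positive results parallel the Poincar\'e--Birkhoff--Witt theorem for Lie
algebras that are not free as modules. It was proved by Lazard \cite{laz} and
Cartier \cite{car} over Dedekind domains and by Cohn \cite{cohn} over
$\mathbb{Q}$-algebras, and Higgins \cite{hig} derived it from a condition on the
underlying module. We also use the Koszul complex of a module (see \cite{ass}).
Its pure acyclicity for flat modules, over principal ideal domains and in
characteristic zero is known \cite[Section 5]{iprz}, and non-acyclic examples
over particular rings appear in \cite{pv, iprz}.

The first section fixes conventions, and the second studies admissible modules.
In the third section we define $\Phi$, and in the fourth we compute the functions
on $\bGa$. The equivalence is proved in the fifth section. The last two sections
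contain the converse results, for modules and for base rings.

\section{Superschemes of finite odd rank}

Let $\Bbbk$ be a commutative ring. Unadorned products, tensor products, and
symmetric and exterior powers are taken over $\Bbbk$. As in \cite{gav, masshib2},
a superalgebra $R=R_0\oplus R_1$ is super-commutative and satisfies $a^2=0$ for
all $a\in R_1$. Its spectrum is denoted by $\SSp(R)$. We identify superschemes
with their functors of points.

For a superscheme $\mathbb{Y}$, let $\cI=\cI_{\mathbb{Y}}$ be the ideal sheaf
generated by the odd functions. It defines the purely even part
$\mathbb{Y}_{ev}$. Let $\mathbb{Y}^{(1)}$ be the closed super-subscheme defined by
$\cI^2$. Its structure sheaf has even part $\cO_{\mathbb{Y}_{ev}}$ and odd part
$\cI/\cI^2$, so there is a canonical retraction
$\mathbb{Y}^{(1)}\to\mathbb{Y}_{ev}$. These constructions commute with every
base change $\Bbbk\to\Bbbk'$ of commutative rings.

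We say that $\mathbb{Y}$ has \emph{finite odd rank} if $\cI$ is locally generated
by finitely many odd functions. Then, locally, a power of $\cI$ is zero. It follows
that $\mathbb{Y}$ is locally of finite type (\emph{locally algebraic}) if and
only if it has finite odd rank and $\mathbb{Y}_{ev}$ is locally of finite type.
\emph{All group superschemes below have finite odd rank.}

Our definitions are local on the base, and we state them over $\Bbbk$. Over a
general scheme, finitely generated modules are to be replaced by quasi-coherent
sheaves of finite type.

\section{Admissible modules}

\subsection{The bar complex and the Koszul complex}

Let $\W$ be a $\Bbbk$-module. Let $s_i$ interchange the factors $i$ and $i+1$ of
$\W^{\otimes n}$, without a sign. Denote by $T_i$ the coinvariants of $s_i$, and
by $T_{ij}$ the joint coinvariants of $s_i$ and $s_j$. We have a complex
\begin{equation}\label{bar}
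0\to\Lambda^n\W\stackrel{\alt}{\longrightarrow}\W^{\otimes n}
\stackrel{(\pi_i)}{\longrightarrow}\bigoplus_{1\leq i<n}T_i
\longrightarrow\bigoplus_{1\leq i<j<n}T_{ij}.
\end{equation}
Here $\alt(w_1\wedge\dots\wedge w_n)=\sum_\sigma\mathrm{sgn}(\sigma)\,
w_{\sigma(1)}\otimes\dots\otimes w_{\sigma(n)}$, the $\pi_i$ are the projections,
and the last map is $(c_i)\mapsto(c_i-c_j)$.

We call $\W$ \emph{weakly admissible} if, for all $n$ and all modules $M$, the
complex \eqref{bar} tensored with $M$ is exact at $\Lambda^n\W\otimes M$ and at
$\W^{\otimes n}\otimes M$. We call $\W$ \emph{admissible} if it is also always
exact at $\bigoplus_iT_i\otimes M$. Both properties are preserved by base change
and can be checked over the local rings of $\Bbbk$.

The \emph{Koszul complex} $K(\W)=\Sym\W\otimes\Lambda\W$ is generated as an
algebra by the elements $w\in\Sym^1\W$ and $dw\in\Lambda^1\W$. Its differential
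is the odd derivation with $\partial(dw)=w$ and $\partial w=0$. It is the sum of
the complexes $K_n(\W)$ with terms
$K_n^j(\W)=\Sym^j\W\otimes\Lambda^{n-j}\W$. Consider the condition
\[(\mathrm{K}_r)\qquad H^j(K_n(\W)\otimes M)=0\ \text{ for all }n\geq1,\ j\leq r
\text{ and all modules }M.\]
The following is a truncated form of the standard Koszul duality argument.

\begin{lm}\label{koszul}
If $\W$ satisfies $(\mathrm{K}_1)$, it is weakly admissible. If it satisfies
$(\mathrm{K}_2)$, it is admissible.
\end{lm}
\begin{proof}
Let $A=\Sym\W$, with augmentation ideal $A_+$. Fix $n\geq1$ and $M$. Let $B$ and
$C$ be the parts of total weight $n$ in $\W$ of
\[\bigoplus_aA_+^{\otimes a}\otimes M\quad\text{and}\quad
\bigoplus_{a,i}A_+^{\otimes a}\otimes A\otimes\Lambda^i\W\otimes M.\]
Equip $B$ with the bar differential, and $C$ with the total differential formed
from the bar differential and $\partial$. Put the displayed summands in degrees
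$n-a$ and $n-a-i$. Up to signs, $B^0\to B^1\to B^2$ is the last part of
\eqref{bar}, tensored with $M$.

The bar resolution $\bigoplus_aA_+^{\otimes a}\otimes A$ is $\Bbbk$-linearly
homotopy equivalent to $\Bbbk$. Hence the cohomology of $C$ is
$\Lambda^n\W\otimes M$, in degree $0$. The cocycle corresponding to $z$ has
components in $\W^{\otimes a}\otimes\Lambda^{n-a}\W\otimes M$, each obtained from
the preceding one by applying $\pm\partial$ to the exterior factor. So the
projection $C\to B$ sends it to $\pm\alt(z)$.

Filter the kernel $C'$ of this projection by $a$. The quotients are sums of
complexes $K_m(\W)\otimes M'$ with $m\geq1$, shifted upwards by non-negative
amounts. Therefore $(\mathrm{K}_r)$ gives $H^j(C')=0$ for $j\leq r$, and then
$H^j(C)\simeq H^j(B)$ for $j\leq r-1$.
\end{proof}

\subsection{Sufficient conditions}

\begin{lm}\label{bidiagonal}
Suppose that $\W$ has a presentation with generators $e_1,\dots,e_d$ in which
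each relation involves one generator or two consecutive ones. Then $K_n(\W)$ is
contractible for $n\geq1$.
\end{lm}
\begin{proof}
Let $U$ be the free module on the $e_i$. For a monomial $\mu\neq1$ of $K(U)$,
let $j$ be the least index occurring in it. If $de_j$ occurs in $\mu$, set
$h(\mu)=0$. Otherwise write $\mu=e_j\mu'$ and set $h(\mu)=de_j\,\mu'$. Then
$\partial h+h\partial=1$ in positive weights.

The complex $K(\W)$ is the quotient of $K(U)$ by the ideal generated by $\rho$ and
$d\rho$, for all relations $\rho=ae_i+be_{i+1}$. If $\mu$ involves an index
$\leq i$, then $h(\rho\mu)=\rho\,h(\mu)$ and $h(d\rho\,\mu)=-d\rho\,h(\mu)$.
Otherwise $h(\rho\mu)=d\rho\,\mu$ and $h(d\rho\,\mu)=0$. Thus $h$ descends to
$K(\W)$.
\end{proof}

A \emph{chain ring} is a ring whose ideals are totally ordered by inclusion.

\begin{pr}\label{sufficient}
Let $\Bbbk$ be a local ring of residue characteristic $p\geq0$, and let $\W$ be
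finitely generated. Then $\W$ is admissible in each of the following cases:
\begin{enumerate}
\item $p=0$;
\item $\Bbbk$ is a chain ring;
\item $\W$ is the direct sum of a free module and a module with $d$ generators,
where $d\leq\max(2,p-2)$.
\end{enumerate}
If $d\leq\max(2,p-1)$ in $(3)$, then $\W$ is weakly admissible.
\end{pr}
\begin{proof}
We use Lemma \ref{koszul}. The anticommutator of $\partial$ and the de Rham
differential is multiplication by $n$ on $K_n(\W)$. So $K_n(\W)$ is contractible
whenever $n$ is invertible, which proves (1).

A matrix over a chain ring has an entry dividing all the others, so it can be
diagonalized. Hence Lemma \ref{bidiagonal} applies to every finitely presented
module. Since $(\mathrm{K}_2)$ is preserved by filtered colimits, (2) follows.

Since $K(\W\oplus\W')=K(\W)\otimes K(\W')$, Lemma \ref{bidiagonal} allows us to
discard the free summand in (3). The complex $K_n(\W)\otimes M$ is always exact
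in exterior degrees $0$ and $1$, by the definition of symmetric powers and right
exactness. It vanishes in exterior degrees greater than $d$.

It is also exact in exterior degree $d$. Indeed, let $\mathfrak{a}$ be the ideal
generated by the coefficients of all relations among the $d$ generators. Then
$\Lambda^d\W\simeq\Bbbk/\mathfrak{a}$, and $\W/\mathfrak{a}\W$ is free of rank $d$
over $\Bbbk/\mathfrak{a}$. Reduction modulo $\mathfrak{a}$ leaves the term of
exterior degree $d$ unchanged and makes the differential on it injective. So
this differential was already injective.

This settles the case $d\leq2$. If $d\leq p-r$, then for $n\geq p$ and $j\leq r$
the exterior degree $n-j$ is at least $d$, while each positive $n<p$ is
invertible. Hence $(\mathrm{K}_r)$ holds.
\end{proof}

\section{The Harish-Chandra functor}

\subsection{Harish-Chandra pairs}

For a module $\W$, let $\bP=\SSp(\Bbbk\oplus\W)$, where $\W$ is odd and has square
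zero. Thus $\bP(R)$ consists of the linear maps $u:\W\to R_1$ such that
$u(w)u(w')=0$ for all $w,w'$.

The superalgebra $\cO(\bP^n)$ is a direct sum of components indexed by the
subsets of $\{1,\dots,n\}$. Its \emph{top component}, indexed by the whole set,
consists of the functions that vanish on all the faces $u_i=0$. We identify it
with $\W^{\otimes n}$ by sending $w_1\otimes\dots\otimes w_n$ to
$u_1(w_1)\cdots u_n(w_n)$.

Let $\bQ\subseteq\bP^2$ be the closed super-subscheme on which $u+u'\in\bP$. Its
equations are $u(w)u'(w')=u(w')u'(w)$, so the top component of $\cO(\bQ)$ is
$\Sym^2\W$. Let $\bQ_3\subseteq\bP^3$ consist of the triples all of whose pairs lie
in $\bQ$. The top component of $\cO(\bQ_3)$ is $\Sym^3\W$.

Let $\G$ be a group scheme, and let $\omega=\omega_{\G}$ be its cotangent module
along the identity. If $J$ is an ideal of square zero in a commutative algebra $R$,
the kernel of $\G(R)\to\G(R/J)$ is the additive group $\Hom(\omega,J)$. A
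\emph{$\G$-module} is a module $\W$ with $R$-linear actions of $\G(R)$ on
$R\otimes\W$, functorial in $R$. Conjugation makes $\omega$ a $\G$-module. Every
$\G$-module has an infinitesimal action $\delta:\W\to\omega\otimes\W$, such that
$\xi\in\Hom(\omega,J)$ acts as $1+(\xi\otimes1)\delta$.

A \emph{Harish-Chandra pair} $(\G,\W,q)$ consists of a group scheme $\G$, a
$\G$-module $\W$ that is finitely generated over $\Bbbk$, and a linear map
$q:\omega\to\Sym^2\W$ such that
\begin{enumerate}
\item[(a)] $q$ is $\G$-equivariant;
\item[(b)] the composite $\W\stackrel{\delta}{\to}\omega\otimes\W
\stackrel{q\otimes1}{\longrightarrow}\Sym^2\W\otimes\W\to\Sym^3\W$ is zero.
\end{enumerate}
A morphism $(\G,\W,q)\to(\G',\W',q')$ consists of a homomorphism
$\mathsf{f}:\G\to\G'$ and a $\G$-equivariant linear map $\psi:\W'\to\W$ such that
$q\,\mathsf{f}^*=\Sym^2(\psi)\,q'$. The pair is \emph{locally algebraic} if $\G$ is.

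\begin{rem}
Over a field of characteristic different from $2$, the map $q$ amounts to a
quadratic map $v\mapsto-\frac12[v,v]$ from $\W^*$ to the Lie algebra of $\G$, and
(b) says that $[v,v]\cdot v=0$. So the locally algebraic pairs are those of
\cite[Section 12.1]{maszub}.
\end{rem}

We restate the axioms in terms of points. The group $\G(R)=\G(R_0)$ acts
contragrediently on $\Hom(\W,R_1)$, and this action preserves $\bP$ and $\bQ$. Any
linear map $q:\omega\to\Sym^2\W$ is a point of $\G$ with values in
$\cO(\bQ)_0=\Bbbk\oplus\Sym^2\W$. Thus it defines a morphism $\gamma:\bQ\to\G$.
Clearly $\gamma(u,0)=\gamma(0,u)=\gamma(u,-u)=1$. On $\bQ_3$ we have
\begin{equation}\label{cocycle}
\gamma(u,u')\,\gamma(u+u',u'')=\gamma(u',u'')\,\gamma(u,u'+u'').
\end{equation}
Indeed, all four factors lie in $\Hom(\omega,J)$, where $J\subseteq\cO(\bQ_3)_0$
is the square-zero ideal of elements of degree $2$, and there $\gamma$ is
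additive in each argument.

Condition (a) is equivalent to
\begin{equation}\label{equivariance}
g\,\gamma(u,u')\,g^{-1}=\gamma(gu,gu')\quad\text{on }\G\times\bQ.
\end{equation}
On $\bQ_3$ we have $\gamma(u',u'')^{-1}u=u+\tau$, where
$\tau:\W\to\Sym^3\W\subseteq\cO(\bQ_3)$ is the composite in (b), up to sign. So (b)
is equivalent to
\begin{equation}\label{cubic}
\gamma(u',u'')^{-1}u=u\quad\text{on }\bQ_3.
\end{equation}

\subsection{The pair of a group superscheme}

Let $\mathbb{G}$ be a group superscheme and $\G=\mathbb{G}_{ev}$. Let $\W$ be the
pullback of $\cI/\cI^2$ along the identity section; we call it the \emph{odd
cotangent module}. The fibre of $\mathbb{G}^{(1)}\to\G$ over the identity is
$\bP$, which gives a morphism $e:\bP\to\mathbb{G}$. Conjugation by $\G$ preserves
this fibre and makes $\W$ a $\G$-module.

\begin{lm}\label{first order}
The map $(g,u)\mapsto g\,e(u)$ is an isomorphism $\G\times\bP\to\mathbb{G}^{(1)}$.
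\end{lm}
\begin{proof}
Let $\mathsf{U}=\SSp(B)$ be an affine open subscheme of $\G$, and let $g\in\G(B)$ be
its inclusion. Left translation by $g$ is an automorphism of the $B$-superscheme
$\mathbb{G}_B$. It identifies the fibres of $\mathbb{G}_B^{(1)}\to\G_B$ over the
sections $1$ and $g$. These fibres are $\mathsf{U}\times\bP$ and the part of
$\mathbb{G}^{(1)}$ above $\mathsf{U}$.
\end{proof}

Modulo $\Sym^2\W$, the augmentation ideal of $\cO(\bQ)$ has square zero, so
$e(u)e(u')$ and $e(u+u')$ become equal. Since $\Sym^2\W$ is a purely even ideal of
square zero, these two points differ by a unique element
$q\in\Hom(\omega,\Sym^2\W)$. Thus the relations
\begin{equation}\label{relations}
e(0)=1,\qquad g\,e(u)\,g^{-1}=e(gu),\qquad e(u)e(u')=\gamma(u,u')\,e(u+u')
\end{equation}
hold in $\mathbb{G}$, the last one for $(u,u')\in\bQ$.

\begin{lm}
The assignment $\Phi(\mathbb{G})=(\G,\W,q)$ is a functor from group superschemes
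to Harish-Chandra pairs.
\end{lm}
\begin{proof}
Conjugating the last relation gives \eqref{equivariance}. On $\bQ_3$, put
$v=u+u'+u''$. The two bracketings of $e(u)e(u')e(u'')$ give
\[\gamma(u,u')\gamma(u+u',u'')\,e(v)=\gamma(u',u'')\gamma(u+\tau,u'+u'')\,e(v+\tau).\]
Here $(u+\tau,u'+u'')$ lies in $\bQ$, because the values of $\tau$ annihilate the
odd part of $\cO(\bQ_3)$. Lemma \ref{first order} gives $\tau=0$. All the
constructions are natural in $\mathbb{G}$.
\end{proof}

\section{The group functor of a pair}

\subsection{Generators and relations}

Fix a Harish-Chandra pair $(\G,\W,q)$. Let $\bGa(R)$ be the monoid generated by
the group $\G(R)$ and the symbols $e(u)$, $u\in\bP(R)$, subject to
\eqref{relations}. It is a group, since $e(u)e(-u)=1$.

Put $\bC_n=\G\times\bP^n$, and map it to $\bGa$ by
$(g,u_1,\dots,u_n)\mapsto g\,e(u_1)\cdots e(u_n)$. Each face $u_j=0$ of $\bC_n$ is a
copy of $\bC_{n-1}$. Let $\bC_{n,i}\subseteq\bC_n$ be defined by
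$(u_i,u_{i+1})\in\bQ$. With $\gamma_i=\gamma(u_i,u_{i+1})$, define the
\emph{contraction} $r_i:\bC_{n,i}\to\bC_{n-1}$ by
\[r_i(g,u_1,\dots,u_n)=(g\gamma_i,\ \gamma_i^{-1}u_1,\dots,\gamma_i^{-1}u_{i-1},\
u_i+u_{i+1},\ u_{i+2},\dots,u_n).\]

The set $\coprod_n\bC_n(R)$ is the semi-direct product of $\G(R)$ and the free
monoid on $\bP(R)$. By \eqref{equivariance}, the equivalence relation generated by
faces and contractions is a congruence on it. Hence the functor $\bGa$ is the
colimit of the $\bC_n$ with respect to these identifications. All the $\bC_n$ and
$\bC_{n,i}$ have the same underlying space as $\G$, and faces and contractions
induce the identity on it.

For $j>i+1$ put $\bC_{n,ij}=\bC_{n,i}\cap\bC_{n,j}$. For $j=i+1$, let $\bC_{n,ij}$ be
defined by $(u_i,u_{i+1},u_{i+2})\in\bQ_3$. The top components of the structure
sheaves of $\bC_{n,i}$ and $\bC_{n,ij}$ are $\cO_{\G}\otimes T_i$ and
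$\cO_{\G}\otimes T_{ij}$.

\begin{lm}\label{confluence}
On $\bC_{n,ij}$ the composites $r_ir_j$ and $r_{j-1}r_i$ are defined and equal.
\end{lm}
\begin{proof}
Let $j>i+1$. After $r_j$, the contraction $r_i$ uses the element
$\gamma_j^{-1}\gamma_i\gamma_j$, by \eqref{equivariance}. So both composites replace
$g$ by $g\gamma_i\gamma_j$, act by $(\gamma_i\gamma_j)^{-1}$ on $u_1,\dots,u_{i-1}$,
and act by $\gamma_j^{-1}$ on $u_i+u_{i+1},u_{i+2},\dots,u_{j-1}$. The remaining
entries also agree.

Let $j=i+1$. By \eqref{cubic}, the contraction $r_{i+1}$ leaves $u_i$ unchanged. So
both composites replace $u_i,u_{i+1},u_{i+2}$ by their sum. By \eqref{cocycle},
they move the same element of $\G$ to the left.
\end{proof}

\subsection{Functions}

Let $\mathbb{X}$ be an affine superscheme. We define a sheaf of superalgebras
$\cA_{\mathbb{X}}$ on the space of $\mathbb{X}\times\G$. A section over an open
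super-subscheme $\mathbb{U}$ is a sequence $\varphi=(\varphi_n)_{n\geq0}$, with
$\varphi_n\in\cO(\mathbb{U}\times\bP^n)$, such that
\begin{enumerate}
\item[(F)] $\varphi_n$ restricts to $\varphi_{n-1}$ on every face;
\item[(C)] $\varphi_n$ restricts to $r_i^*\varphi_{n-1}$ on $\mathbb{X}\times\bC_{n,i}$
for every $i$.
\end{enumerate}
We write $\cA$ when $\mathbb{X}=\SSp(\Bbbk)$.

Let $f_n$ be the top component of $\varphi_n$. Condition (F) says that the component
of $\varphi_n$ indexed by a subset of size $m$ is $f_m$. Let
$\cA_{\mathbb{X}}^{(n)}$ consist of the sections with $f_m=0$ for all $m<n$. For such a
section we call $f_n$ the \emph{leading term}.

This filtration is multiplicative. Multiplication by $\varphi$ multiplies leading
terms by $f_0$. If $n$ sections of $\cA_{\mathbb{X}}^{(1)}$ have leading terms
$w_1,\dots,w_n\in\W$, then the leading term of their product is
\begin{equation}\label{product}
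\prod_{l=1}^n\bigl(u_1(w_l)+\dots+u_n(w_l)\bigr)=\alt(w_1\wedge\dots\wedge w_n).
\end{equation}

\begin{lm}\label{upper}
Let $\W$ be weakly admissible. Then leading terms define embeddings
\[\cA_{\mathbb{X}}^{(n)}/\cA_{\mathbb{X}}^{(n+1)}\hookrightarrow
\cO_{\mathbb{X}\times\G}\otimes\Lambda^n\W,\]
where the target is identified with its image under $\alt$. If $\W$ has $d$
generators, then $\cA_{\mathbb{X}}^{(d+1)}=0$.
\end{lm}
\begin{proof}
If $\varphi_{n-1}=0$, then (C) gives $\pi_i(f_n)=0$ for all $i$. Apply weak
admissibility with $M=\cO(\mathbb{U})$, for $\mathbb{U}$ affine. The last statement
follows because $\Lambda^n\W=0$ for $n>d$ and the filtration is separated.
\end{proof}

\begin{lm}\label{extension}
Let $\W$ be admissible, and let $\mathsf{U}=\SSp(B)$ be an affine open subscheme of
$\G$. Every finite sequence $\varphi_0,\dots,\varphi_{n-1}$ over $\mathsf{U}$ that
satisfies {\rm(F)} and {\rm(C)} extends to an element of $\cA(\mathsf{U})$.
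\end{lm}
\begin{proof}
It suffices to construct $\varphi_n$. Let $\varphi_n'$ be the function that satisfies
(F) and has top component zero. On $\bC_{n,i}$ put
\[c_i=r_i^*\varphi_{n-1}-\varphi_n'.\]
On the faces $u_i=0$ and $u_{i+1}=0$, the contraction $r_i$ deletes the zero entry,
so $c_i$ vanishes there. On any other face, $c_i$ vanishes by (F) and (C) for
$\varphi_{n-1}$. Hence $c_i\in B\otimes T_i$.

By Lemma \ref{confluence} and (C), on $\bC_{n,ij}$ we have
\[r_i^*\varphi_{n-1}=(r_{j-1}r_i)^*\varphi_{n-2}=(r_ir_j)^*\varphi_{n-2}
=r_j^*\varphi_{n-1}.\]
Thus $c_i$ and $c_j$ have the same image in $B\otimes T_{ij}$. Admissibility gives
$f_n\in B\otimes\W^{\otimes n}$ with $\pi_i(f_n)=c_i$ for all $i$. Take
$\varphi_n=\varphi_n'+f_n$.
\end{proof}

\subsection{Models}

A \emph{model} of the pair is a superscheme $\mathbb{Y}$ of finite odd rank,
together with a morphism of functors ${\bf p}:\bGa\to\mathbb{Y}$ that maps
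$\bC_1=\G\times\bP$ isomorphically onto $\mathbb{Y}^{(1)}$. No group structure on
$\mathbb{Y}$ is assumed.

\begin{pr}\label{existence}
If $\W$ is admissible, the pair has a model.
\end{pr}
\begin{proof}
Let $\mathbb{Y}$ be the space of $\G$ with the sheaf $\cA$, and let
$\mathsf{U}=\SSp(B)$ be an affine open subscheme of $\G$. For
$z\in B\otimes\Lambda^n\W$, Lemma \ref{extension} extends the sequence
$0,\dots,0,\alt(z)$. Together with Lemma \ref{upper} and \eqref{product}, this
shows that the filtration of $\cA(\mathsf{U})$ is finite, with associated graded
superalgebra $B\otimes\Lambda\W$.

Let $\varphi\in\cA(\mathsf{U})_0$ lift $b\in B$. Then $\varphi$ is invertible on the
principal open subset $\mathsf{U}_b$. The map
$\cA(\mathsf{U})_\varphi\to\cA(\mathsf{U}_b)$ is bijective on the associated graded
superalgebras, hence bijective. So $(\mathsf{U},\cA|_{\mathsf{U}})$ is the spectrum of
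$\cA(\mathsf{U})$, and $\mathbb{Y}$ is a superscheme.

The associated graded superalgebra also shows that $\cA^{(n)}=\cI_{\mathbb{Y}}^n$ and
that $\mathbb{Y}$ has finite odd rank. The maps $\varphi\mapsto\varphi_n$ give
compatible morphisms $\bC_n\to\mathbb{Y}$, and $\varphi\mapsto\varphi_1$ identifies
$\cA/\cA^{(2)}$ with $\cO_{\bC_1}$.
\end{proof}

\begin{pr}\label{universal}
Let $\W$ be weakly admissible, and let ${\bf p}:\bGa\to\mathbb{Y}$ be a model. Then
$\cI_{\mathbb{Y}}^n/\cI_{\mathbb{Y}}^{n+1}\simeq\cO_{\G}\otimes\Lambda^n\W$. Moreover,
for every superscheme $\mathbb{T}$ and every $m\geq1$, the map
\[\Mor(\mathbb{Y}^m,\mathbb{T})\to\Mor(\bGa^m,\mathbb{T})\]
is bijective.
\end{pr}
\begin{proof}
Let $\mathbb{X}$ be affine, and let $\mathcal{J}$ be the ideal of
$\cO_{\mathbb{X}\times\mathbb{Y}}$ generated by $\cI_{\mathbb{Y}}$. The pullback
${\bf p}^*:\cO_{\mathbb{X}\times\mathbb{Y}}\to\cA_{\mathbb{X}}$ sends $\mathcal{J}^n$
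into $\cA_{\mathbb{X}}^{(n)}$. Since
$\cI_{\mathbb{Y}}/\cI_{\mathbb{Y}}^2=\cO_{\G}\otimes\W$ and odd functions have square
zero, we obtain maps
\[\cO_{\mathbb{X}\times\G}\otimes\Lambda^n\W\twoheadrightarrow
\mathcal{J}^n/\mathcal{J}^{n+1}\to\cA_{\mathbb{X}}^{(n)}/\cA_{\mathbb{X}}^{(n+1)}
\hookrightarrow\cO_{\mathbb{X}\times\G}\otimes\Lambda^n\W.\]
By \eqref{product} their composite is the identity, so all three are isomorphisms.
This proves the first statement. Both filtrations are locally finite, so
${\bf p}^*$ is an isomorphism.

A morphism $\mathbb{X}\times\bGa\to\mathbb{T}$ is a family of morphisms
$\mathbb{X}\times\bC_n\to\mathbb{T}$ compatible with faces and contractions. They all
have the same underlying continuous map. So the family amounts to a morphism of
locally ringed superspaces from the space of $\mathbb{X}\times\G$, with the sheaf
$\cA_{\mathbb{X}}$, to $\mathbb{T}$. Therefore
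\[\Mor(\mathbb{X}\times\mathbb{Y},\mathbb{T})\simeq\Mor(\mathbb{X}\times\bGa,\mathbb{T}).\]
This bijection is natural in the affine superscheme $\mathbb{X}$, so it extends to
all functors $\mathbb{X}$. Now replace the $m$ factors one at a time.
\end{proof}

\section{The equivalence}

\begin{theorem}\label{general}
Over an arbitrary base scheme the following statements hold.
\begin{enumerate}
\item Let $\mathbb{G}$ be a group superscheme whose odd cotangent module is weakly
admissible. Then for every group superscheme $\mathbb{H}$ the map
$\Hom(\mathbb{G},\mathbb{H})\to\Hom(\Phi(\mathbb{G}),\Phi(\mathbb{H}))$ is bijective.
\item Every Harish-Chandra pair $(\G,\W,q)$ with $\W$ admissible is isomorphic to
the pair of a group superscheme.
\end{enumerate}
Thus $\Phi$ is an equivalence between the full subcategories of objects for which
$\W$ is admissible.
\end{theorem}
\begin{proof}
First assume that the base is affine.

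(1) Let $\bGa$ be the group functor of $\Phi(\mathbb{G})$. The relations
\eqref{relations} give a homomorphism $\bGa\to\mathbb{G}$, which is a model by Lemma
\ref{first order}. A morphism $\Phi(\mathbb{G})\to\Phi(\mathbb{H})$ respects these
relations, so it defines a homomorphism $\bGa\to\mathbb{H}$. By Proposition
\ref{universal}, the latter factors uniquely through a morphism
${\bf f}:\mathbb{G}\to\mathbb{H}$. The case $m=2$ shows that $\bf f$ is a
homomorphism. Its restrictions to $\G$ and $\bP$ are the prescribed ones. Any other
homomorphism with these restrictions agrees with $\bf f$ on $\bGa$, and hence equals
$\bf f$.

(2) By Proposition \ref{existence} there is a model ${\bf p}:\bGa\to\mathbb{Y}$. By
Proposition \ref{universal}, the multiplication and inversion of $\bGa$ descend
uniquely to $\mathbb{Y}$. The group axioms, with unit ${\bf p}(1)$, follow from the
cases $m\leq3$. The homomorphism $\bf p$ identifies $\G\times\bP$ with
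$\mathbb{Y}^{(1)}$ and carries the relations \eqref{relations} to $\mathbb{Y}$. These
relations determine the action on $\W$ and the map $q$. So
$\Phi(\mathbb{Y})\simeq(\G,\W,q)$.

Over a general base, morphisms on both sides can be glued from affine open subsets,
which gives (1). By (1), the group superschemes constructed locally in (2) glue.
\end{proof}

\begin{theorem}\label{main}
Let $S$ be a scheme such that $\cO_{S,s}$ is a chain ring at every point $s$ of
positive residue characteristic. Then $\Phi$ is an equivalence between the category
of all group superschemes of finite odd rank over $S$ and the category of all
Harish-Chandra pairs over $S$. It restricts to an equivalence between the locally
algebraic objects.
\end{theorem}
\begin{proof}
By Proposition \ref{sufficient}, every $\W$ is admissible. Apply Theorem
\ref{general} and the finiteness criterion of Section 1.
\end{proof}

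In the same way we obtain a statement over every base. Let $\Bbbk$ be local. The
\emph{non-free rank} of a finitely generated module is the least $d$ such that it
is the sum of a free module and a module with $d$ generators.

\begin{cor}\label{small rank}
Let $S$ be any scheme. Then $\Phi$ is an equivalence on the objects for which $\W$
has non-free rank at most $\max(2,p-2)$ at every point of residue characteristic
$p>0$. It is fully faithful on those for which this rank is at most $\max(2,p-1)$.
\end{cor}

\section{Necessity of the condition on the module}

For a finitely generated module $\W$, let $\mathbb{V}=\SSp(\Lambda\W)$ be the additive
group superscheme $R\mapsto\Hom(\W,R_1)$. Its pair is $(1,\W,0)$. Denote by
$\Delta_{a,b}:\Lambda^{a+b}\W\to\Lambda^a\W\otimes\Lambda^b\W$ the components of its
coproduct. They satisfy
\begin{equation}\label{coproduct}
(\alt\otimes\alt)\Delta_{a,b}=\alt.
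\end{equation}
Let $\mathbb{A}_n$ be the additive group superscheme $R\mapsto R_{n\bmod2}$. A non-zero
primitive element of $\Lambda^n\W$ with $n\geq2$ is a non-trivial homomorphism
$\mathbb{V}\to\mathbb{A}_n$. It vanishes on $\bP$, so $\Phi$ sends it to the trivial
morphism.

\begin{pr}\label{converse}
A finitely generated module $\W$ is weakly admissible if and only if the conclusion
of Theorem \ref{general}$(1)$ holds for $\mathbb{G}=\mathbb{V}$ after every base change.
It suffices to test $\mathbb{H}=\mathbb{V}$, $\mathbb{H}=\mathbb{A}_n$, and central
extensions of $\mathbb{V}$ with underlying superscheme $\mathbb{V}\times\mathbb{A}_n$.
\end{pr}
\begin{proof}
One direction is Theorem \ref{general}. Suppose that $\W$ is not weakly admissible.
Choose the least $n$ for which exactness fails, and a module $M$ for which it fails.
Then $n\geq2$. We work over the ring $\Bbbk\oplus M$, where $M^2=0$. By minimality,
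tensor products of antisymmetrizers of degrees less than $n$ remain injective after
tensoring with any module.

Suppose first that $\alt(z)=0$ for some non-zero $z\in\Lambda^n\W\otimes M$. By
\eqref{coproduct}, $z$ is primitive. So $\Phi$ is not injective on
$\Hom(\mathbb{V},\mathbb{A}_n)$.

Otherwise there is an $f\in\W^{\otimes n}\otimes M$ that is killed by all $\pi_i$ and is
not in the image of $\alt$. This forces $n\geq3$. Let $a+b=n$ with $a,b\geq1$. Apply
exactness in degree $a$ to the first $a$ factors, and then in degree $b$ to the others.
We obtain a unique $c_{a,b}\in\Lambda^a\W\otimes\Lambda^b\W\otimes M$ with
$(\alt\otimes\alt)c_{a,b}=f$. The sum $c=\sum c_{a,b}$ is a normalized $2$-cocycle.
Indeed, for positive $a,b,l$ with sum $n$, the injective map
$\alt\otimes\alt\otimes\alt$ sends both $(\Delta_{a,b}\otimes1)c_{a+b,l}$ and
$(1\otimes\Delta_{b,l})c_{a,b+l}$ to $f$.

Let $\mathbb{H}=\mathbb{V}\times\mathbb{A}_n$ be the central extension defined by $c$. Since
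$n\geq3$, the cocycle vanishes on $\bP\times\bP$. So $u\mapsto(u,0)$ defines a section of
$\Phi(\mathbb{H})\to\Phi(\mathbb{V})$. If $\Phi$ were bijective on
$\Hom(\mathbb{V},\mathbb{H})$ and on $\Hom(\mathbb{V},\mathbb{V})$, the extension would
split. Taking homogeneous components, we would find $z\in\Lambda^n\W\otimes M$ with
$c_{a,b}=\Delta_{a,b}(z)$. Then $f=\alt(z)$, a contradiction.
\end{proof}

\begin{lm}\label{socle}
Let $(\Bbbk,\mathfrak{m})$ be a local ring with residue field $\kappa$ of characteristic
$p>0$. Suppose that the annihilator of $\mathfrak{m}$ has dimension at least
$\binom{2p-1}{p}$ over $\kappa$. Then $\alt:\Lambda^p\W\to\W^{\otimes p}$ is not injective
for some module $\W$ with $2p-1$ generators.
\end{lm}
\begin{proof}
Let $U$ be free on $e_1,\dots,e_{2p-1}$. Below, $I$ runs over the $p$-element subsets of
the index set, and $J,J'$ over the $(p-1)$-element subsets. Choose linearly independent
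elements $a_I$ in the annihilator of $\mathfrak{m}$, and put
$z=\sum_Ia_Ie_I\in\Lambda^pU$. Then
\[\Delta_{1,p-1}(z)=\sum_J\rho_J\otimes e_J,\qquad
\rho_J=\sum_{i\notin J}\pm a_{J\cup\{i\}}e_i,\]
where the sign is given by $e_i\wedge e_J=\pm e_{J\cup\{i\}}$. Let $\W$ be the quotient
of $U$ by the $\rho_J$. By \eqref{coproduct}, $\alt(z)=0$ in $\W^{\otimes p}$.

Suppose that $z=0$ in $\Lambda^p\W$. Then $z=\sum\lambda_{J,J'}\,\rho_J\wedge e_{J'}$ with
$\lambda_{J,J'}\in\kappa$. Comparing the coefficients of $a_Ie_I$ gives
$\sum_{J\subset I}\lambda_{J,J}=1$ for each $I$. Add these equations. Every $J$ lies in
exactly $p$ sets $I$, so the left-hand side is $0$. The right-hand side is
$\binom{2p-1}{p}\equiv1\pmod p$, a contradiction.
\end{proof}

\begin{theorem}\label{optimal}
For every prime $p$ there is a module with $\max(3,p)$ generators over an
$\mathbb{F}_p$-algebra that is not weakly admissible. Consequently, the bound
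$\max(2,p-1)$ in Corollary \ref{small rank} cannot be increased.
\end{theorem}
\begin{proof}
The second statement follows from the first and Proposition \ref{converse}. For $p=2$
use Lemma \ref{socle}.

Let $p$ be odd, let $\kappa$ be algebraically closed of characteristic $p$, and let
$U=\kappa^p$. Let $\Bbbk$ be the graded ring of polynomial functions on $U$. Let $\W$ be
the quotient of $\Bbbk\otimes_\kappa U$ by the tautological vector, so that its fibre at
$a\in U$ is $U/\kappa a$.

Suppose that $\W$ is weakly admissible. For $n=p$, the map
$\mathrm{coker}(\alt)\to\bigoplus_iT_i$ is then universally injective with finitely
presented cokernel. So it has a retraction, which we may take homogeneous of degree $0$.
We have $\pi_i=\frac12\pi_i(1+s_i)$, and $\Lambda^p(U/\kappa a)=0$ for $a\neq0$. Hence
there are endomorphisms $x_i$ of $U^{\otimes p}$ that descend to
$(U/\kappa a)^{\otimes p}$ for every $a\neq0$, and satisfy there
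\begin{equation}\label{split}
\textstyle\sum_ix_i(1+s_i)=1.
\end{equation}

Let $N$ be the space of families of endomorphisms of the spaces
$(U/\kappa a)^{\otimes p}$, $a\neq0$, that are induced by one endomorphism of
$U^{\otimes p}$. It is a finite-dimensional rational $\mathrm{GL}(U)$-module, and its
weights have coordinate sum $0$. Let $\lambda_1\geq\dots\geq\lambda_p$ be its
lexicographically largest weight. A non-zero vector of this weight is fixed by the upper
unitriangular group. The orbit of the line $\kappa e_p$ under this group is dense, so the
vector is non-zero at $e_p$. Since $\mathrm{diag}(1,\dots,1,t)$ acts trivially on
$E=U/\kappa e_p$, we get $\lambda_p=0$, and hence $\lambda=0$. Thus all weights are zero,
and $\mathrm{GL}(U)$ acts trivially on $N$.

It follows that the $x_i$ commute with $\mathrm{GL}(E)$ on $E^{\otimes p}$. As
$\dim E=p-1$, Schur--Weyl duality over infinite fields \cite[Section 4]{dp} identifies
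the algebra of such endomorphisms with
$\kappa\mathfrak{S}_p/(\sum_\sigma\mathrm{sgn}(\sigma)\sigma)$. The sign character factors
through this quotient, because $p!=0$ in $\kappa$. Applying it to \eqref{split} gives
$0=1$.
\end{proof}

\section{Necessity of the condition on the base}

Fix a prime $p$. Call a $\mathbb{Z}_{(p)}$-algebra \emph{defective} if it has a module
$\W$, not necessarily finitely generated, for which
$\alt:\Lambda^p\W\to\W^{\otimes p}$ is not injective.

\begin{lm}\label{transfer}
Let $\Bbbk\to B$ be a homomorphism of $\mathbb{Z}_{(p)}$-algebras and let $c\in\Bbbk$.
Suppose that $c(b\otimes1-1\otimes b)=0$ in $B\otimes_{\Bbbk}B$ for all $b$ in a set of
generators of the $\Bbbk$-algebra $B$. If $A=B/\mathrm{Ann}_B(c)$ is defective, so is
$\Bbbk$. In particular, a ring with a defective quotient is defective.
\end{lm}
\begin{proof}
Write a module showing that $A$ is defective as a quotient of
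$\overline{U}=A\otimes_BU$, where $U$ is free over $B$. Let $\rho_\alpha\in U$ lift its
relations, and let $z\in\Lambda^p_{\Bbbk}U$ lift a non-zero element of the kernel of its
antisymmetrizer. Consider $\W=U/\sum_\alpha Bc\rho_\alpha$ as a $\Bbbk$-module.

Multiplication by $c$ identifies $\Lambda^p_A\overline{U}$ with $c\Lambda^p_BU$, and it
takes the relations given by the $\rho_\alpha$ to those given by the $c\rho_\alpha$. So
$cz$ is non-zero in $\Lambda^p_B\W$, and hence in $\Lambda^p_{\Bbbk}\W$.

The kernel of $B\otimes_{\Bbbk}B\to B$ is generated by the elements
$b\otimes1-1\otimes b$, so $c$ annihilates it. Therefore $c$ annihilates the kernel of
$U^{\otimes_{\Bbbk}p}\to\overline{U}^{\otimes_Ap}$. Modulo this kernel, $\alt(z)$ is a sum
of tensors having some $\rho_\alpha$ as a factor. Thus $\alt(cz)$ is a sum of tensors
having some $c\rho_\alpha$ as a factor, and it vanishes in $\W^{\otimes_{\Bbbk}p}$.
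\end{proof}

A \emph{Drozd ring} is a ring $D/((x^2)+\mathfrak{n}^3)$, where $D$ is a two-dimensional
regular local ring with maximal ideal $\mathfrak{n}=(x,y)$. The name comes from the work
of Klingler and Levy \cite{kl} on rings of wild representation type.

\begin{theorem}\label{failure}
Let $\Bbbk$ be a ring, and let $\mathfrak{p}$ be a prime ideal of residue characteristic
$p>0$. Suppose that one of the following holds:
\begin{enumerate}
\item some finitely generated ideal of $\Bbbk_{\mathfrak{p}}$ needs at least three
generators;
\item $\Bbbk_{\mathfrak{p}}$ maps onto a Drozd ring.
\end{enumerate}
Then $\Phi$ is not faithful on finitely presented affine group superschemes over $\Bbbk$.
Moreover, one of them has a proper closed group super-subscheme with the same
Harish-Chandra pair.
\end{theorem}
\begin{proof}
We first show that $\Bbbk_{\mathfrak{p}}$ is defective, using Lemma \ref{transfer} at each
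step. Let $\kappa$ be its residue field.

(1) Divide $\Bbbk_{\mathfrak{p}}$ by the product of the given ideal and the maximal ideal.
The quotient $L$ has three linearly independent elements $x,y,c$ annihilated by its
maximal ideal. Take $B=L[s,t]/(x-cs,\ y-ct)$. The hypothesis of Lemma \ref{transfer}
holds because $cs$ and $ct$ come from $L$. The defining ideal of $B$ is spanned by $x-cs$
and $y-ct$ inside the free $\kappa[s,t]$-module on $x,y,c$. So $A=\kappa[s,t]$. This ring
is defective, by Lemma \ref{socle} applied to $\kappa[s,t]/(s,t)^N$ with $N$ large.

(2) Let $D'=D[\varepsilon,t]/(x-y\varepsilon,\ \varepsilon^2-yt)$. If $y,g$ is a regular
sequence, then $y$ is a non-zero-divisor modulo $g$. Applying this to the two relations in
turn shows that $y$ is a non-zero-divisor in $D'$. As $x^2=y^3t$, the Drozd ring maps to
$B=D'/(y^3)$. In $B\otimes B$ the element $y$ annihilates
$\varepsilon\otimes1-1\otimes\varepsilon$, and therefore
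\[y^2(t\otimes1-1\otimes t)=y(\varepsilon^2\otimes1-1\otimes\varepsilon^2)=0.\]
Taking $c=y^2$, we obtain $A=D'/(y)=\kappa[\varepsilon,t]/(\varepsilon^2)$.

After renaming the variables, it remains to treat $\kappa[x,y]/(x^2)$. Map it to
\[B=\kappa[\varepsilon,t,y]/(\varepsilon^2-yt,\ y^5)\]
by $x\mapsto y^2\varepsilon$. The same computation applies with $c=y^3$ and gives
$A=B/(y^2)$. This ring maps onto $\kappa[\varepsilon,t,y]/(\varepsilon,t,y)^2$, which is
defective by (1).

In both cases we have a $\Bbbk_{\mathfrak{p}}$-module $\W$ and a non-zero
$z\in\Lambda^p\W$ with $\alt(z)=0$. The antisymmetrizers of degrees less than $p$ are
split injective, so $z$ is primitive by \eqref{coproduct}. The positive tensor and exterior
powers of $\W$ are the same over $\Bbbk$ as over $\Bbbk_{\mathfrak{p}}$. Write $\W$ as a
filtered colimit of finitely presented $\Bbbk$-modules. One of them, say $\W'$, has a
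non-zero primitive element $z'\in\Lambda^p\W'$. This element is a non-trivial homomorphism
$\SSp(\Lambda\W')\to\mathbb{A}_p$ that $\Phi$ sends to the trivial morphism. Its kernel is
the required super-subscheme, since $z'\in\cI^2$.
\end{proof}

A \emph{node} is a Noetherian local ring whose completion is $D/(f)$, where $D$ is a
two-dimensional regular local ring and the initial form of $f$ is a square-free quadratic
form.

\begin{theorem}\label{classification}
Let $\Bbbk$ be either an integrally closed domain, or a reduced Noetherian ring none of
whose local rings of positive residue characteristic is a node. The following are
equivalent:
\begin{enumerate}
\item $\Phi$ is an equivalence for all group superschemes of finite odd rank over $\Bbbk$;
\item $\Phi$ is an equivalence for the locally algebraic ones;
\item $\Phi$ is faithful on the finitely presented affine ones;
\item $\Bbbk_{\mathfrak{p}}$ is a valuation ring, possibly a field, for every prime ideal
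$\mathfrak{p}$ of positive residue characteristic.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem \ref{main} gives $(4)\Rightarrow(1)$, and $(1)\Rightarrow(2)\Rightarrow(3)$ is
clear. Assume (3), and let $(L,\mathfrak{m})$ be a local ring of $\Bbbk$ of positive
residue characteristic. By Theorem \ref{failure}, every finitely generated ideal of $L$ has
two generators, and $L$ has no Drozd quotient.

Suppose that $L$ is an integrally closed domain. Let $a,b\in L$ be non-zero and put $u=a/b$.
By Nakayama's lemma there is a relation $\alpha a^2+\beta ab+\eta b^2=0$ in which some
coefficient is a unit. If $\alpha$ or $\eta$ is a unit, then $u$ or $u^{-1}$ is integral
over $L$, and so lies in $L$. Otherwise $\beta$ is a unit. The element $\alpha u$ is
integral, so it lies in $L$. If it is a unit, then $u^{-1}\in L$. If it is not, then
$u=-\eta/(\alpha u+\beta)\in L$. Thus $L$ is a valuation ring.

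Suppose that $L$ is reduced and Noetherian. All powers of $\mathfrak{m}$ have two
generators, so $\dim L\leq1$. If $L$ is not a valuation ring, it has dimension $1$, depth
$1$ and embedding dimension $2$. By Cohen's structure theorem its completion is $D/(f)$,
where $(D,\mathfrak{n})$ is regular of dimension $2$ and $f\in\mathfrak{n}^2$. Since
$\mathfrak{m}^2$ has two generators, $f\notin\mathfrak{n}^3$. Since $L$ is not a node, the
initial form of $f$ is a scalar multiple of the square of a linear form. Then
$L/\mathfrak{m}^3$ is a Drozd ring, a contradiction.
\end{proof}

\begin{example}
For non-reduced rings the hypothesis of Theorem \ref{main} is not necessary. Let
$\Bbbk=\kappa[x,y]/(x,y)^2$, with $\kappa$ algebraically closed. A finitely generated module
is presented by a pencil $xA+yB$ of matrices over $\kappa$. In Kronecker's normal form, each
relation involves at most two consecutive generators. By Lemmas \ref{bidiagonal} and
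\ref{koszul} the module is admissible. So $\Phi$ is an equivalence over $\Bbbk$, although
$\Bbbk$ is not a chain ring. In positive characteristic it is not an equivalence over
$\kappa[x,y,z]/(x,y,z)^2$, by Theorem \ref{failure}.
\end{example}

\end{document}
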